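# A SHORT ROUTE TO THE EFFECTIVE CRITERION AND TO BALLISTIC PERTURBATIONS OF BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Goergen [*Ann. Probab.* **36** (2008) 1093–1133] proved two theorems on diffusions in a random environment with finite range of dependence. When $d\ge2$, the ballisticity condition $(T')$ is equivalent to a criterion involving one finite box. When $d\ge4$, it holds for Brownian motion with a random drift of small size $\varepsilon$ and mean at least $\varepsilon^{2-\eta}$. We give short, mutually independent proofs of both. The first counts bad layers in a cone, which controls backward and lateral exits at once. The second removes the drift from one ball at a time and needs no renormalization. It yields the stronger condition $(T)$, in every dimension, as soon as the mean drift exceeds a constant times $\varepsilon^2$.

**1. Introduction.** Sznitman [18, 19] introduced the conditions $(T)$ and $(T')$ to study random walks in random environment with nonzero limiting velocity. Schmitz [15], building on work of Shen [17], carried them over to diffusions. He showed that when $d\ge2$, condition $(T')$ implies a ballistic law of large numbers and a central limit theorem. Goergen [4] then adapted the methods of [19, 20] to characterize $(T')$ by a finite box criterion, and he verified that criterion for a class of perturbed Brownian motions. The purpose of this article is to simplify the proofs of these two results.

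We work in the setting of [4]. The environment $\omega$ is drawn from a space $(\Omega,\mathcal A,\mathbb P)$ with a jointly measurable, measure-preserving action $(t_x)_{x\in\mathbb R^d}$. The coefficients $a(x,\omega)=a(0,t_x\omega)$ and $b(x,\omega)=b(0,t_x\omega)$ are bounded by $\bar K$ and are $\bar K$-Lipschitz in $x$. The matrix $a$ is symmetric, with eigenvalues in $[1/\nu,\nu]$. If $\mathcal H_U$ is the $\sigma$-field generated by the coefficients in $U\subset\mathbb R^d$, then

$$\mathcal H_U\text{ and }\mathcal H_V\text{ are independent when }\operatorname{dist}(U,V)\ge R.\tag{1.1}$$

The quenched law $P_{x,\omega}$ governs the diffusion $X$ started at $x$ with generator

$$\mathcal L_\omega=\tfrac12\sum_{i,j}a_{ij}(\cdot,\omega)\partial^2_{ij}+b(\cdot,\omega)\cdot\nabla,$$

and $P_0=\mathbb P\times P_{0,\omega}$ is the annealed law.

For a unit vector $\ell$, let $T^\ell_u$ and $\tilde T^\ell_u$ be the entrance times of $X$ into $\{x\cdot\ell\ge u\}$ and $\{x\cdot\ell\le u\}$. Given $\gamma\in(0,1]$, condition $(T)_\gamma|\ell$ asks for a neighborhood of $\ell$ in which every unit vector $\ell'$ satisfies

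$$\limsup_{L\to\infty}L^{-\gamma}\log P_0[\tilde T^{\ell'}_{-\beta L}<T^{\ell'}_L]<0\qquad\text{for all }\beta>0.\tag{1.2}$$

Condition $(T)|\ell$ is the case $\gamma=1$, and $(T')|\ell$ means that $(T)_\gamma|\ell$ holds for all $\gamma<1$.

Our first result, Theorem 2.4, contains the effective criterion of [4], Theorem 2.6. It also shows that a polynomial bound on a single annealed exit probability suffices for $(T')$, and that the conditions $(T)_\gamma$, $0<\gamma<1$, are all equivalent. For walks in i.i.d. environments, results of this kind are due to Berger, Drewitz and Ramírez [2], whose proof uses the effective criterion as an input; see [7] for mixing environments. More is now known for uniformly elliptic i.i.d. walks in $d\ge2$. Condition $(T')$ implies $(T)$ by [6], and recent preprints derive ballisticity [11] and $(T)$ [21] from directional transience. We use none of these lattice results, and we do not prove that $(T')$ implies $(T)$ for diffusions.

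Our second result, Theorem 3.1, states that when $a=\mathrm{Id}$ and $d\ge1$,

$$|b|\le\varepsilon\le1\quad\text{and}\quad\mathbb E[b(0,\omega)\cdot\ell]>c(d,R)\,\varepsilon^2\qquad\Longrightarrow\qquad(T)|\ell.\tag{1.3}$$

This contains [4], Theorem 3.1, which gives $(T')$ when $d\ge4$, $\varepsilon$ is small and the mean drift is at least $\varepsilon^{2-\eta}$. For i.i.d. walks, a quadratic bound as in (1.3) is known to imply Kalikow's condition; see [10, 12, 13]. Those results suggested our approach, but they rely on a formula for the dependence of the Green function on a single site. For diffusions, Schmitz [15, 16] implemented Kalikow's method [8] through auxiliary diffusions. His criterion does not cover the examples of [4], as explained there in Remark 3.1.

Here is an outline of the two proofs. For the criterion, we keep from [19] and [4] the comparison with a one-dimensional chain and the use of a small fractional moment. Those articles run the comparison on flat slabs, estimate lateral exits by a separate argument, and iterate a bound on moments of an odds ratio with exponents that change from scale to scale. We bend the slabs into cones, so that a lateral excursion becomes a backward one, and we simply count the bad layers. This gives one inequality between annealed exit probabilities, Proposition 2.2, which is easy to iterate. Good and bad boxes play a related role in [2], as do rapidly growing scales in [5].

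The proof of the perturbative theorem in [4] requires the effective criterion, a refined lateral exit estimate, Green function bounds in slabs and concentration inequalities. We need none of these. Following Kalikow, we average the drift against the occupation measure, which we discount in time as in Sabot [14]. Removing the drift near a point makes this measure independent of the drift at that point. The resulting error is controlled by a gradient bound, Lemma 3.2, which holds however strongly the rest of the environment traps the diffusion.

Section 2 treats the effective criterion and Section 3 the perturbed Brownian motion. Either can be read without the other. Apart from stochastic calculus, we only quote the support theorem and textbook facts on elliptic equations.

*Convention on constants.* The letters $c,c_1,c_2,\dots$ stand for positive numbers determined by $d,\bar K,\nu,R$, and in Section 3 by $d$ and $R$ alone. Only the unnumbered constant $c$ may vary between occurrences.

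**2. The effective criterion when $d\ge2$.** For a rotation $\mathcal R$ and positive numbers $L_-,L_+,W$, consider the box

$$B=B(\mathcal R,L_-,L_+,W)=\mathcal R\big((-L_-,L_+)\times(-W,W)^{d-1}\big).$$

Its front is $\partial_+B=\partial B\cap\{x\cdot\mathcal Re_1=L_+\}$. With $T_B$ the exit time from $B$, set

$$p_B(x,\omega)=P_{x,\omega}[X_{T_B}\in\partial_+B],\qquad q_B=1-p_B,\qquad\rho_B=q_B/p_B.$$

When the starting point is omitted, it is $0$. Our assumptions are invariant under rotations of the coordinates, so until Theorem 2.4 we take $\mathcal R=\mathrm{Id}$ and drop it from the notation. We write $|x|_\perp=\max_{j\ge2}|x_j|$.

The first lemma records what we need from ellipticity.

LEMMA 2.1. *There are $c_1,c_2\ge1$ such that if $L_-,L_+,W\ge2$, then for all $\omega$ and all $x\in[0,1]^d$,*

$$q_B(x,\omega)\le c_1q_B(0,\omega)\qquad\text{and}\qquad p_B(x,\omega)\ge e^{-c_2L_+}.$$

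PROOF. The functions $p_B$ and $q_B$ are nonnegative and $\mathcal L_\omega$-harmonic in $(-2,2)^d$. By Harnack's inequality ([3], Corollary 8.21), the maximum of such a function on $[0,1]^d$ is at most a constant times its minimum there. It remains to bound $p_B(0,\omega)$ from below.

The support theorem ([1], Section I.8) gives

$$P_{x,\omega}\Big[\sup_{t\le1}|X_t-x-t(y-x)|<\tfrac12\Big]\ge c\qquad\text{whenever }|y-x|\le\tfrac32.$$

Apply this on successive unit time intervals, with targets $y=ke_1$ for $k=1,\dots,\lceil L_+\rceil+1$. The resulting paths stay within distance $1$ of the half-line $\mathbb R_+e_1$ and cross the front of $B$. They have probability at least $c^{L_++2}$. $\square$

The following estimate passes from one scale to a larger one.

PROPOSITION 2.2. *Let $L,W\ge R+2$ and $m\ge n\ge2$ be integers. The boxes $B=B(L,L,W)$ and $B'=B(nL,mL,3mW)$ satisfy*

$$\mathbb E[q_{B'}]\le2\exp\Big\{-c_3\frac nL+c_4\,m^dLW^{d-1}\,\mathbb E[q_B]\Big\}.\tag{2.1}$$

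PROOF. We observe the diffusion as it leaves successive translates of $B$. Let $\tau_0=0$ and $Z_0=0$. Let $\tau_{k+1}$ be the first exit time from $Z_k+B$ after $\tau_k$, and obtain $Z_{k+1}\in\mathbb Z^d$ by rounding down each coordinate of $X_{\tau_{k+1}}$. Call the step *forward* if this exit is through the front. Since $L$ and $W$ are integers, $Z_{k+1}-Z_k$ lies in $\overline B$, and its first coordinate equals $L$ for a forward step.

Define the *level* $I(z)$ of a point $z$ by

$$\varphi(z)=\frac{2z_1}{L}-\frac{|z|_\perp}{W},\qquad I(z)=\lfloor\varphi(z)\rfloor.$$

A forward step raises the level by at least $1$, and no step lowers it by more than $3$. Consider the truncated cone

$$D=\{z\in\mathbb Z^d:\ I(z)>-n,\ z_1<mL\}.$$

It contains $0$, and all its points satisfy

$$z_1\ge-\tfrac12(n-1)L,\qquad|z|_\perp<(3m-1)W,\qquad-n<I(z)<2m.\tag{2.2}$$

Let $\sigma=\inf\{k:Z_k\notin D\}$. This time is almost surely finite, because each step is forward with conditional probability at least $e^{-c_2L}$, and $2m$ consecutive forward steps lead out of $D$. By (2.2), up to time $\tau_\sigma$ the diffusion stays in $\{x_1>-nL,\ |x|_\perp<3mW\}$. If $I(Z_\sigma)>-n$, it has also reached $\{x_1\ge mL\}$ by then. Therefore

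$$q_{B'}\le P_{0,\omega}[I(Z_\sigma)\le-n].\tag{2.3}$$

We bound the right-hand side for fixed $\omega$. Call $j\in\mathbb Z$ *bad* if some $z\in D$ of level $j$ has $c_1q_B(0,t_z\omega)>1/15$, and *good* otherwise. Let $N$ be the number of bad levels. Define positive numbers $s_j$, $j\in\mathbb Z$, and a decreasing function $F$ by

$$s_{-n}=1,\qquad\frac{s_j}{s_{j-1}}=\begin{cases}1/2,&j\text{ good},\\ 7e^{c_2L},&j\text{ bad},\end{cases}\qquad F(j)=\sum_{i\ge j}s_i.$$

The series converges because all levels $j\ge2m$ are good.

Condition on the path up to time $\tau_k$, and suppose that $Z_k\in D$ has level $j$. Let $p$ be the conditional probability that the next step is forward. Since $s_{i-1}\le2s_i$ for all $i$, the expected increment of $F(I(Z_k))$ is at most

$$-ps_j+(1-p)(s_{j-1}+s_{j-2}+s_{j-3})\le-ps_j+7(1-p)s_{j-1}.$$

By Lemma 2.1, $p\ge14/15$ if $j$ is good, and $p\ge e^{-c_2L}$ always. So the last expression is nonpositive in both cases, and $F(I(Z_{k\wedge\sigma}))$ is a nonnegative supermartingale. Using (2.3) and $F(-n)\ge1$, we find

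$$q_{B'}\le F(0)\le\sum_{i\ge0}2^{-(i+n)}(14e^{c_2L})^N\le2^{1-n}e^{3c_2LN}.$$

Raising the number $q_{B'}\le1$ to the power $1/(3c_2L)$ can only increase it. Hence, with $c_3=(\log2)/(3c_2)$,

$$q_{B'}\le2e^{-c_3n/L}e^N.\tag{2.4}$$

It remains to estimate $\mathbb E[e^N]$. By (2.2), each level contains at most $L(6mW)^{d-1}$ points of $D$. By stationarity and Markov's inequality, a given level is thus bad with probability at most

$$\pi=15c_1L(6mW)^{d-1}\,\mathbb E[q_B].$$

The event that $j$ is bad depends only on the coefficients in $\{j-3\le\varphi\le j+4\}$. The function $\varphi$ is $3/R$-Lipschitz, so these regions are at distance at least $R$ from each other when $j$ runs through a residue class modulo $10$. By (1.1), the events within one class are independent. Let $N_i$ count the bad levels in class $i$. Fewer than $3m$ levels can be bad, so Hölder's inequality gives

$$\mathbb E[e^N]\le\prod_{i=0}^9\mathbb E[e^{10N_i}]^{1/10}\le(1+e^{10}\pi)^{3m/10}\le\exp\{e^{10}m\pi\}.$$

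Together with (2.4), this proves (2.1). $\square$

We now iterate (2.1), and then apply it once more to reach slabs of arbitrary width.

PROPOSITION 2.3. *There is $c_5\ge R+4$ with the following property. Suppose that integers $L_0\ge c_5$ and $W_0\in[R+2,L_0^4]$ satisfy*

$$L_0^{2d}\,W_0^{d-1}\,\mathbb E[q_{B(L_0,L_0,W_0)}]\le8^d.\tag{2.5}$$

*Then for every $\beta>0$,*

$$\limsup_{M\to\infty}\frac{(\log M)^{30}}{M}\log P_0[\tilde T^{e_1}_{-\beta M}<T^{e_1}_M]<0.\tag{2.6}$$

PROOF. Set

$$n_k=\lfloor L_k^{3/2}\rfloor,\qquad L_{k+1}=n_kL_k,\qquad W_{k+1}=3n_kW_k,\qquad Q_k=\mathbb E[q_{B(L_k,L_k,W_k)}].$$

Then $L_k^2\le L_{k+1}\le L_k^{5/2}$ and $W_k\le L_k^4$ for all $k$. Assume that $L_k^{2d}W_k^{d-1}Q_k\le8^d$, as is the case for $k=0$. Apply (2.1) with $m=n=n_k$. If $c_5$ is large, the positive term in the exponent is

$$c_4n_k^dL_kW_k^{d-1}Q_k\le8^dc_4L_k^{-(d-1)/2}\,\frac{n_k}{L_k}\le\frac{c_3}2\,\frac{n_k}{L_k}.$$

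Since $n_k/L_k\ge\frac12L_{k+1}^{1/5}$, we obtain

$$Q_{k+1}\le2\exp\{-\tfrac14c_3L_{k+1}^{1/5}\}.\tag{2.7}$$

For large $c_5$ this is at most $L_{k+1}^{-6d}$, so the assumption holds at $k+1$. By induction, (2.7) is valid for all $k\ge0$.

Given a large $M$, let $k$ be the first index with $L_k\ge(\log M)^6$. Then $k\ge1$ and $L_k\le(\log M)^{15}$. Apply (2.1) to $B(L_k,L_k,W_k)$ with

$$m=\lceil M/L_k\rceil,\qquad n=\lfloor(\beta\wedge1)M/L_k\rfloor.$$

A path that leaves $B'$ through its front has $T^{e_1}_M<\tilde T^{e_1}_{-\beta M}$, so $\mathbb E[q_{B'}]$ bounds the probability in (2.6). By (2.7), the positive term in the exponent of (2.1) is at most

$$cM^d(\log M)^{60d}\exp\{-\tfrac14c_3(\log M)^{6/5}\},$$

which tends to $0$. On the other hand, $n/L_k\ge\frac12(\beta\wedge1)M(\log M)^{-30}$. This proves (2.6). $\square$

To state the criterion, call a box *admissible* for $\ell$ if it has the form

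$$B(\mathcal R,L-R-2,L+2,\tilde L)\quad\text{with}\quad\mathcal Re_1=\ell,\quad L\ge c_5,\quad R+2\le\tilde L<L^3.$$

THEOREM 2.4. *Let $d\ge2$, $\ell\in S^{d-1}$ and $A\ge1$. Each of the statements below implies all the others.*

(i) *For some $\alpha\in(0,1]$ and some admissible box $B$,*
$$A\,\tilde L^{d-1}L^{3(d-1)+1}\,\mathbb E[\rho_B^\alpha]<1.$$

(ii) *Condition $(T')|\ell$ holds.*

(iii) *Condition $(T)_\gamma|\ell$ holds for some $\gamma\in(0,1)$.*

(iv) *Some admissible box $B$ satisfies $\tilde L^{d-1}L^{2d}\,\mathbb E[q_B]\le1$.*

PROOF. Statement (i) implies (iv), because $q_B\le q_B^\alpha\le\rho_B^\alpha$ and $2d\le3(d-1)+1$.

Assume (iv). As in [4, 19], we use the slack in the dimensions of $B$ to rotate it. Put $L_0=\lceil L\rceil$, $W_0=\lceil\tilde L\rceil+1$, $B_0=B(\mathcal R',L_0,L_0,W_0)$ and $\ell'=\mathcal R'e_1$. For every rotation $\mathcal R'$ close enough to $\mathcal R$,

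$$\overline B\cap\{x\cdot\ell'<L_0\}\subset B_0\qquad\text{and}\qquad\partial_+B\subset\{x\cdot\ell'>L_0\}.$$

A path leaving $B$ through its front therefore leaves $B_0$ through its front, so $q_{B_0}\le q_B$. Since $L_0\le2L$ and $W_0\le2\tilde L\le L_0^4$, the hypotheses of Proposition 2.3 hold in the coordinates given by $\mathcal R'$. Thus (2.6) holds in all directions $\ell'$ near $\ell$, which proves (ii).

Clearly (ii) implies (iii). The two remaining implications are elementary, and we argue essentially as in [4, 19].

Assume (iii), and choose coordinates with $\ell=e_1$. Fix $\zeta\in(0,1]$ so small that (1.2) holds for the $2(d-1)$ vectors $\ell'=(e_1\pm\zeta e_j)/\sqrt{1+\zeta^2}$, $j\ge2$. For large $L$, the box $B=B(\mathrm{Id},L-R-2,L+2,3L/\zeta)$ is admissible, and its closure lies in $\{|x|<3dL/\zeta\}$. Moreover, each $x\in\partial B\setminus\partial_+B$ satisfies $x\cdot\ell'\le-L/2$ for one of these vectors. Hence there is $\mu>0$ such that for large $L$,

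$$\mathbb E[q_B]\le\sum_{\ell'}P_0[\tilde T^{\ell'}_{-L/2}<T^{\ell'}_{3dL/\zeta}]\le e^{-\mu L^\gamma}.\tag{2.8}$$

This gives (iv).

Finally, assume (ii), so that (2.8) holds with $\gamma=3/4$. We have $\rho_B\le2q_B$ when $q_B\le1/2$, and $\rho_B\le e^{2c_2L}$ always, by Lemma 2.1. With $\alpha=L^{-1/2}$, the inequalities of Jensen and Markov yield

$$\mathbb E[\rho_B^\alpha]\le2\,\mathbb E[q_B]^\alpha+2e^{2c_2\sqrt L}\,\mathbb E[q_B]\le2e^{-\mu L^{1/4}}+2e^{2c_2\sqrt L-\mu L^{3/4}}.$$

This decays faster than any power of $L$, and (i) follows. $\square$

REMARK 2.1. Theorem 2.6 of [4] asserts the equivalence of (i), (ii) and the version of (iii) with $\gamma\in(\frac12,1)$. That version follows from (ii) and implies (iii), so it is covered. The prefactor there is $A=c(d)(\log\frac1\kappa)^{3(d-1)}$, where $\kappa\le\frac12$ is an ellipticity constant, and the choice $c(d)=8^{d-1}$ makes $A\ge1$. Our proof also works with any larger value of $c_5$.

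**3. Brownian motion with a small random drift.**

3.1. *Main result and notation.* From now on $d\ge1$, and

$$\mathcal L_\omega=\tfrac12\Delta+b(\cdot,\omega)\cdot\nabla,\qquad|b(x,\omega)|\le\varepsilon\le1\quad\text{for all }x,\omega.\tag{3.1}$$

We fix a unit vector $\ell$ and write $\lambda=\mathbb E[b(0,\omega)\cdot\ell]$, so that $|\lambda|\le\varepsilon$.

THEOREM 3.1. *There is $c_6=c_6(d,R)\ge1$ such that if (3.1) holds and $\lambda>c_6\varepsilon^2$, then*

$$P_0[\tilde T^\ell_{-L}<\infty]\le\frac{10\,\varepsilon}{\lambda}\,e^{-\lambda L/2}\qquad\text{for all }L>0,\tag{3.2}$$

*and condition $(T)|\ell$ holds. In particular, for every $\eta\in(0,1)$, condition $(T')|\ell$ holds whenever $0<\varepsilon\le(2c_6)^{-1/\eta}$ and $\lambda\ge\varepsilon^{2-\eta}$.*

The proof uses resolvents. Let $\hat b$ be any Lipschitz vector field with $|\hat b|\le1$. Write $\hat{\mathcal L}=\frac12\Delta+\hat b\cdot\nabla$, and let $\hat E_x$ be the expectation for the corresponding diffusion. For $\delta>0$ and bounded $g$, set

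$$\hat Gg(x)=\hat E_x\Big[\int_0^\infty e^{-\delta t}g(X_t)\,dt\Big].$$

If $u\in C^2(\mathbb R^d)$ and both $u$ and $\hat{\mathcal L}u$ are bounded, Itô's formula gives, for every stopping time $T$,

$$\hat E_x[e^{-\delta T}u(X_T),\,T<\infty]=u(x)+\hat E_x\Big[\int_0^Te^{-\delta t}(\hat{\mathcal L}u-\delta u)(X_t)\,dt\Big].\tag{3.3}$$

For $T=\infty$ this reads

$$u=\hat G(\delta u-\hat{\mathcal L}u).\tag{3.4}$$

When $g$ is bounded and Lipschitz, the equation $\delta u-\hat{\mathcal L}u=g$ has a bounded $C^2$ solution ([9], Section 4.3). By (3.4), this solution is $\hat Gg$.

We also use two standard interior estimates. Let $U_r\subset U_{2r}$ be concentric balls of radii $r$ and $2r$, and let $v\in C^2(\mathbb R^d)$ satisfy $v\ge0$ and $|\hat{\mathcal L}v|\le1$. Then

$$\sup_{U_{2r}}v\le c(r)\Big(\inf_{U_{2r}}v+1\Big),\qquad\sup_{U_r}|\nabla v|\le c(r)\Big(\sup_{U_{2r}}v+1\Big),\tag{3.5}$$

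where $c(r)$ depends only on $d$ and $r$. The first is Harnack's inequality with a right-hand side ([3], Theorems 8.17 and 8.18). The second is the interior gradient estimate ([3], Theorem 8.32).

3.2. *Bounds on the resolvent.* Even for compactly supported $g$, the function $\hat Gg$ can be very large when $\delta$ is small. Its gradient near the support of $g$ nevertheless stays bounded.

LEMMA 3.2. *If $g$ is Lipschitz and vanishes outside a ball $U_r$ of radius $r$, then*

$$\sup_{U_r}|\nabla\hat Gg|\le c(r)\|g\|_\infty,$$

*with a constant that depends neither on $\delta$ nor on $\hat b$.*

PROOF. By splitting $g$ into its positive and negative parts and rescaling, we may assume $0\le g\le1$. Then $u=\hat Gg$ satisfies $0\le\delta u\le1$. The strong Markov property at the entrance time into $\overline U_r$ shows that $u$ attains its maximum over $\mathbb R^d$ at some $x_0\in\overline U_r$. The function $v=u(x_0)-u$ is therefore nonnegative and vanishes at $x_0$. It also satisfies $|\hat{\mathcal L}v|=|g-\delta u|\le1$. The claim now follows from (3.5). $\square$

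Let $G_\omega$ be the resolvent for the drift $b(\cdot,\omega)$. For a bounded measurable function $g(x,\omega)$, write

$$\langle g\rangle=\mathbb E[G_\omega g(0)]=\mathbb E\,E_{0,\omega}\Big[\int_0^\infty e^{-\delta t}g(X_t,\omega)\,dt\Big].$$

The next proposition says that inside this average, the drift may be replaced by its mean, up to an error of order $\varepsilon^2$.

PROPOSITION 3.3. *There is $c_7\ge1$ such that for every $\delta>0$ and every bounded, positive, nonrandom $w\in C^1(\mathbb R^d)$ with $|\nabla w|\le w$,*

$$\big|\langle(b\cdot\ell-\lambda)w\rangle\big|\le c_7\,\varepsilon^2\langle w\rangle.\tag{3.6}$$

PROOF. The functions $\chi_z(x)=\prod_i(1-|x_i-z_i|)_+$, $z\in\mathbb Z^d$, form a partition of unity. Hence

$$(b\cdot\ell-\lambda)w=\sum_zg_z,\qquad\text{where }g_z=\chi_z\,(b\cdot\ell-\lambda)\,w.$$

Let $r=\sqrt d+R+1$, let $U(z)$ be the open ball of radius $r$ around $z$, and put $\psi_z(x)=1\wedge(r-|x-z|)_+$. We remove the drift near $z$ by setting $b^z=(1-\psi_z)b$. Let $G^z_\omega$ be the resolvent for $b^z$, and let $u_z=G^z_\omega g_z$.

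The function $g_z$ depends only on the environment within distance $\sqrt d$ of $z$, while $b^z$ depends only on the environment at distance at least $\sqrt d+R$ from $z$. By (1.1), under its annealed law the diffusion with drift $b^z$ is independent of $g_z$. Since $\mathbb E[g_z(x,\omega)]=0$ for every $x$, Fubini's theorem gives

$$\mathbb E[u_z(0)]=0.\tag{3.7}$$

In terms of the original generator, $u_z$ solves

$$\delta u_z-\mathcal L_\omega u_z=g_z-\psi_z\,b\cdot\nabla u_z.$$

Apply $G_\omega$, evaluate at $0$ and take expectations. By (3.4) and (3.7),

$$\langle g_z\rangle=\langle\psi_z\,b\cdot\nabla u_z\rangle.\tag{3.8}$$

The values of $w$ on $U(z)$ differ by a factor of at most $e^{2r}$. Thus $\|g_z\|_\infty\le2\varepsilon e^{2r}w(x)$ for every $x\in U(z)$, and Lemma 3.2 yields the pointwise bound

$$|\psi_z\,b\cdot\nabla u_z|\le c\,\varepsilon^2\,w\,1_{U(z)}.$$

Each point lies in at most $c$ of the balls $U(z)$. Summing (3.8) over $z$, which is justified because $\sum_z|g_z|\le2\varepsilon w$, proves (3.6). $\square$

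3.3. *Proof of Theorem* 3.1. Take $c_6=4c_7$ and $\theta=\lambda/2$, and consider

$$f(x)=\frac1{1+e^{\theta(x\cdot\ell+L)}},\qquad w=f(1-f).$$

We have $\nabla f=-\theta w\ell$ and $\nabla w=-\theta(1-2f)w\ell$. So $w$ meets the requirements of Proposition 3.3, and $\Delta f\le\theta^2w$. It follows that

$$\mathcal L_\omega f\le\theta\big(\tfrac14\lambda-b\cdot\ell\big)w.\tag{3.9}$$

Since $c_7\varepsilon^2\le\lambda/4$, we deduce from (3.4), (3.9) and (3.6) that

$$0\le\delta\langle f\rangle=f(0)+\langle\mathcal L_\omega f\rangle\le f(0)+\theta\big(\tfrac14\lambda-\lambda+c_7\varepsilon^2\big)\langle w\rangle\le f(0)-\tfrac12\lambda\theta\langle w\rangle.$$

Hence $\theta\langle w\rangle\le2f(0)/\lambda$, whatever the value of $\delta$.

Now let $T=\tilde T^\ell_{-L}$, so that $f(X_T)=\frac12$ on $\{T<\infty\}$. By (3.9), $\mathcal L_\omega f-\delta f\le2\varepsilon\theta w$. Averaging (3.3) over the environment therefore gives

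$$\tfrac12E_0[e^{-\delta T},\,T<\infty]\le f(0)+2\varepsilon\theta\langle w\rangle\le\Big(1+\frac{4\varepsilon}\lambda\Big)f(0)\le\frac{5\varepsilon}\lambda\,e^{-\lambda L/2}.$$

Letting $\delta\downarrow0$ proves (3.2).

The strict inequality $\mathbb E[b(0,\omega)\cdot\ell']>c_6\varepsilon^2$ persists for $\ell'$ near $\ell$. For such $\ell'$, the bound (3.2) with $\beta L$ in place of $L$ gives (1.2) with $\gamma=1$. This is condition $(T)|\ell$. The last assertion of the theorem follows because $\varepsilon^{2-\eta}\ge2c_6\varepsilon^2$ when $\varepsilon\le(2c_6)^{-1/\eta}$. $\square$
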